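# Non-Singular String Black Holes from Finitely Many Curvature Corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harms and Leblanc conjectured that higher orders in the Regge slope $\alpha'$ remove the singularity of the $D$-dimensional Schwarzschild black hole without shifting its horizon. We show that the metric they proposed solves no smooth local field equations. We then obtain both properties from an action for the metric alone which is a *finite polynomial* in the curvature and its derivatives. In every $D\ge4$ its static black holes reproduce the first-order string metric, have a single horizon and are geodesically complete. For horizons larger than a fixed length, every curvature invariant obeys a mass-independent bound. The construction extends to rotation. It gives complete counterparts of the doubly spinning five-dimensional Myers–Perry black holes, with bounds independent of the mass and both spins, and of the charged Kerr–Newman black holes. The action arises from an exactly invertible Weyl rescaling, so in vacuum it propagates only the graviton.

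## I. Introduction

In Ref. [1], Harms and Leblanc took the first-order string correction to the $D$-dimensional Schwarzschild metric, due to Callan, Myers and Perry [2], and continued it to large $\alpha'$ by exponentiation. Their metric has an unshifted horizon and a flat center, in the spirit of the limiting curvature hypothesis [3]. It was not derived from an action, it is static, and it reduces to Schwarzschild in four dimensions.

Much progress has been made since. Bueno, Cano and Hennigar [4] obtained regular black holes in $D\geq5$ from an infinite tower of quasi-topological curvature terms, and found that every finite truncation of the tower is singular. Four-dimensional versions use non-polynomial Lagrangians [5]. A non-local completion has been introduced to cure the strong coupling problem of these theories [6]. All these black holes are non-rotating, and the standard examples have an inner horizon. It remains to ask whether infinitely many corrections are really needed, and whether rotation can be included.

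In this paper we show that finitely many suffice, and that it can. Say that a scalar invariant built from the Riemann tensor and its covariant derivatives has *weight* $w$ if it has dimension $(\text{length})^{-w}$. We construct a polynomial action containing a length $\ell$, naturally of order $\sqrt{\alpha'}$, with the following exact solutions.

**(A)** For every $D\ge4$ and every horizon radius $r_+>0$ there is a static black hole with a single horizon, whose metric agrees with that of Ref. [2] to first order in $\alpha'$. It is geodesically complete and all its invariants are bounded. For $r_+\ge\ell$ each invariant $I$ of weight $w$ obeys
$$|I|\le C_I\,\ell^{-w},\tag{1.1}$$
with $C_I$ independent of the mass.

**(B)** In $D=5$, with the Gauss–Bonnet term omitted, there is a geodesically complete black hole with bounded invariants for every mass parameter $\mu$ and spins $a,b$ with $ab\neq0$ and $\mu>(|a|+|b|)^2$. For $\mu\ge\ell^2$, Eq. (1.1) holds with $C_I$ independent of $\mu$, $a$ and $b$.

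**(C)** In $D=4$, with a minimally coupled Maxwell field, every non-extremal rotating Kerr–Newman black hole of non-zero charge has a geodesically complete counterpart with bounded invariants. At zero charge the counterpart is causally complete. A variant of the action containing the dilaton makes it fully complete, with bounded invariants.

Our mechanism is a field redefinition, and several ingredients have precedents. Singularities are known to depend on the choice of field variables [7], in particular on the string scheme [8]. Black holes have been made regular by conformal factors in Weyl invariant theories [9]; there the factor is a gauge choice, and the singular metric remains a solution. Peng, Tao, Zhu and Cai [10] pulled back the Einstein action along an invertible rescaling that depends on the squared Weyl tensor, in order to illustrate a no-go theorem. To our knowledge, what is new here is a rescaling for which the action is polynomial and the field equations themselves select a complete metric, together with results (A)–(C).

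In Section II we review the string correction and exclude a smooth center. Section III gives the action, and Section IV gives criteria for bounded curvature and completeness. We apply them to static black holes in Section V and to rotating ones in Section VI.

## II. String Corrections to the Black Hole Metric

In the Einstein frame the dilaton is sourced at order $\alpha'$, so it affects the metric only at order $\alpha'^2$. The first-order metric of Refs. [1,2] is
$$d\hat s^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma^2_{D-2},\tag{2.1}$$
$$f=1-\frac{r_+^{D-3}}{r^{D-3}}\Big[1+\alpha\, r_+^{D-3}\big(r_+^{1-D}-r^{1-D}\big)\Big]+O(\alpha'^2),\tag{2.2}$$
where $\alpha=\frac14(D-3)(D-4)\alpha'\geq 0$ and $d\Sigma^2_{D-2}$ is the metric of the unit sphere.

The same metric follows from the action
$$\hat S[\hat g]=\frac1{16\pi}\int d^Dx\sqrt{-\hat g}\,\Big(\hat R+\frac{\alpha'}4\hat{\mathcal G}\Big),\tag{2.3}$$
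where $\mathcal G$ is the Gauss–Bonnet density, which we drop in $D=4$. This action has the exact solution [11] of the form (2.1) with
$$f=1-r^2\psi,\qquad \psi+\alpha\psi^2=\frac{\mu}{r^{D-1}},\qquad \psi>0,\qquad \mu=r_+^{D-3}+\alpha r_+^{D-5}.\tag{2.4}$$
Expanding in $\alpha$ gives Eq. (2.2). We call (2.3) the *seed* theory.

The proposal of Ref. [1] replaces the bracket in Eq. (2.2) by an exponential:
$$f_{\rm HL}=1-\frac{r_+^{D-3}}{r^{D-3}}\exp\Big[\alpha\, r_+^{D-3}\big(r_+^{1-D}-r^{1-D}\big)\Big],\qquad \alpha>0.\tag{2.5}$$
Suppose that, for an interval of values of $r_+$, this solved the equations of a local covariant Lagrangian. We assume the Lagrangian is smooth on these metrics and equals $R$ plus terms at least quadratic in the curvature.

In ingoing coordinates the metric is $\eta+(1-f_{\rm HL})(dT+dr)^2$, with $\eta$ flat. Since $1-f_{\rm HL}$ vanishes faster than any power at $r=0$, it is smooth on all of $\mathbb R^D$. It depends smoothly on $r_+$, and has the Killing vector $\xi=\partial_T$ for every $r_+$.

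For such a family of solutions, with $\delta=\partial/\partial r_+$, the Iyer–Wald form $\delta\mathbf Q_\xi-\xi\cdot\mathbf\Theta$ is closed, and its integral over a sphere at infinity is $\delta M$ [12]. That sphere bounds a ball, so $\delta M=0$. But $M\propto r_+^{D-3}e^{\alpha/r_+^2}$ is not constant, which is a contradiction.

The argument excludes any family with a smooth center and varying mass. The towers of Ref. [4] evade it because they diverge at the curvature of the core. A polynomial action cannot do so, and we must look for black holes which have no center.

## III. A Polynomial Action

Let $\mathsf W$ be the Weyl tensor acting on two-forms, $(\mathsf W\omega)_{ab}=\frac12W_{ab}{}^{cd}\omega_{cd}$, and let $T_n={\rm tr}\,\mathsf W^n$. Define
$$Q[g]=\ell^{16}\big(T_2^4+T_4^2\big).\tag{3.1}$$
For every metric, $Q\ge0$ and $Q[\Omega^2g]=\Omega^{-16}Q[g]$. Our action is
$$S[g]=\hat S[\Omega^2g],\qquad \Omega=u^k,\qquad u=1-Q[g].\tag{3.2}$$
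We take $k=4$. When the Gauss–Bonnet term is absent, any integer $k\ge1$ will do.

After an integration by parts, the Einstein term becomes
$$\sqrt{-g}\,\Big[u^{k(D-2)}R+k^2(D-1)(D-2)\,u^{k(D-2)-2}(\nabla u)^2\Big].\tag{3.3}$$
The tensor $u^2\Omega^2\hat R_{ab}{}^{cd}$ is polynomial in $u$, its derivatives and the Riemann tensor of $g$. The Gauss–Bonnet term is therefore $\sqrt{-g}\,u^{k(D-4)-4}$ times a polynomial, and the exponent is non-negative for $k=4$, $D\geq5$.

Thus $S$ is a finite polynomial in the curvature and its covariant derivatives, and $S[g]=\hat S[g]+O(\ell^{16})$. In four dimensions with $k=1$ it is simply
$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[(1-Q)^2R+6(\nabla Q)^2\Big].\tag{3.4}$$

We work in the sector $Q[g]<1$, which contains flat space. Write $\hat g=\Omega^2g$, $\hat Q=Q[\hat g]$ and $m=16k$. Since $Q[g]=u^m\hat Q$, the definition of $u$ reads
$$u+\hat Q\,u^m=1.\tag{3.5}$$
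For every $\hat Q\ge0$ the left side is strictly increasing in $u>0$. So there is exactly one positive root, it lies in $(0,1]$, and it is analytic in $\hat Q$.

The map $g\mapsto\hat g$ is therefore a bijection from the sector $Q<1$ onto *all* metrics. Its inverse,
$$g=\Omega(\hat Q)^{-2}\,\hat g,\tag{3.6}$$
is local as well. Compactly supported variations of $g$ and of $\hat g$ then correspond one to one. Hence **the solutions of $S$ with $Q<1$ are exactly the metrics (3.6), with $\hat g$ a solution of the seed theory.**

Two remarks follow. First, the linearized solutions about any background in this sector correspond locally and invertibly to those of the seed. The higher derivatives thus add no mode, on symmetric or generic backgrounds. Second, the uniqueness theorems of the seed carry over. For example, with the Einstein seed the only spherically symmetric black holes in the sector are those of Section V.

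We shall need two properties of the root. From Eq. (3.5), $\Omega^{16}(1+\hat Q)=u^m+1-u\le1$, so that
$$\Omega^{-2}\ge(1+\hat Q)^{1/8}.\tag{3.7}$$
Differentiating Eq. (3.5) gives
$$(1+\hat Q)\frac{d\ln u}{d\hat Q}=-\frac{u^m+1-u}{u+m(1-u)},$$
which is a smooth function of $u$ on the closed interval $[0,1]$. Repeated application of $(1+\hat Q)\,d/d\hat Q$ again gives smooth functions on $[0,1]$. For $F(\hat Q)=\ln\Omega$ we conclude that
$$|F^{(j)}(\hat Q)|\le C_j(1+\hat Q)^{-j},\qquad j\ge1.\tag{3.8}$$

## IV. Limiting Curvature and Geodesic Completeness

Below, $C$ and $c$ denote positive constants which may change from line to line.

### A. Curvature

Suppose that every invariant $\hat I$ of the seed metric, of weight $w$, obeys
$$|\hat I|\le \hat C_I\,\ell^{-w}(1+\hat Q)^{w/16}.\tag{4.1}$$
We claim that Eq. (1.1) then holds for $g$, with constants depending only on $D$, $k$ and the $\hat C_I$.

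By the conformal transformation law, an invariant of $g=e^{-2F}\hat g$ of weight $w$ is $\Omega^w$ times a polynomial contraction of derivatives of $F$, the curvature of $\hat g$ and its derivatives. By the chain rule it is a finite sum of terms
$$\Omega^w\,F^{(j_1)}\cdots F^{(j_n)}\,\ell^{16J}\hat I,\qquad J=j_1+\dots+j_n,\tag{4.2}$$
where $\hat I$ is an invariant of $\hat g$ of weight $w+16J$. By Eqs. (3.7), (3.8) and (4.1), each term is at most
$$C\,(1+\hat Q)^{-w/16}\,(1+\hat Q)^{-J}\,\ell^{-w}(1+\hat Q)^{w/16+J}=C\ell^{-w}.$$
This proves the claim.

### B. Geodesics

All our seed metrics have coordinates $(t,x,\vartheta)$, with $\vartheta\in S^{D-2}$, in which they take Carter's separated form [13]:
$$\rho^2\hat g^{ab}p_ap_b=\Delta(x)\,p_x^2-\frac{A(x)}{\Delta(x)}+B(\vartheta)+K.\tag{4.3}$$
Here $K=|p_\vartheta|^2$ on the unit sphere, and the singularity is at $\rho(x,\vartheta)=0$. The functions $A$ and $B$ are quadratic forms in the conserved momenta $p_t$ and $J_i$, where the $J_i$ generate commuting rotations of the sphere. The zeros $x_h$ of $\Delta$ are simple, and at each of them
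$$A(x_h)=c_h^2\,j^2,\qquad j=p_t+\sum_i\omega_iJ_i,\qquad c_h\neq0.\tag{4.4}$$
The manifold is the usual maximal extension of $\hat g$. The function $\Omega$ is positive and analytic on it, and shares its symmetries.

Put $V=\rho^2/\Omega^2$. The geodesics of $g$ with $g^{ab}p_ap_b=\varepsilon\in\{0,\pm1\}$ are the zero-energy orbits of
$$2H=\Delta p_x^2-A/\Delta+B+K-\varepsilon V.\tag{4.5}$$
The Hamiltonian time $s$ is related to the affine parameter $\lambda$ by $d\lambda=V\,ds$. With a dot for $d/ds$,
$$\dot x^2=A-\Delta\,(B+K-\varepsilon V).\tag{4.6}$$
The potential $V$ spoils separability, so Carter's completeness argument needs to be replaced. We claim that **a geodesic is complete if**
$$\Big|\frac{d\ln\rho}{d\lambda}\Big|\le C\quad\text{along it, whenever $\rho$ is sufficiently small or sufficiently large.}\tag{4.7}$$

Consider a geodesic defined for $0\le\lambda<\lambda_*<\infty$. By (4.7), the point $(x,\vartheta)$ stays in a compact set on which $\rho>0$. There $V$ is bounded below, so the range of $s$ is finite. Since $K$ Poisson commutes with the $J_i$, we have $\dot K=\frac12\{K,B-\varepsilon V\}$, and hence $|\dot K|\le C\sqrt K$. Thus $K$ is bounded. By Eq. (4.6), $\dot x$ is bounded too, and $x$ tends to a limit $x_*$.

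If $\Delta(x_*)\ne0$, all momenta and $\dot t$ are bounded. The orbit then stays in a compact subset of phase space, and so extends.

If $x_*=x_h$, we use the Kruskal chart of that horizon. It has co-rotating angles $\varphi_i-\omega_it$, and coordinates $U_\pm$ with
$$z\equiv x-x_h=U_+U_-,\qquad |U_+/U_-|=e^{2\kappa t},\qquad \kappa=\Delta'(x_h)/2c_h .$$
Then $j=\kappa(U_+p_+-U_-p_-)$ and $2zp_x=U_+p_++U_-p_-$, so that
$$\Delta p_x^2-\frac A\Delta=\frac\Delta z\,p_+p_-+\Big[\frac{\Delta\, j^2}{4\kappa^2z^2}-\frac A\Delta\Big].\tag{4.8}$$
The pole of the bracket at $z=0$ cancels by Eq. (4.4).

Hence $H$ depends on $(U_\pm,p_\pm)$ only through $z$, $j$ and $n=p_+p_-$, and does so smoothly. The constraint $H=0$ bounds $n$. Hamilton's equations are
$$\dot U_\pm=H_n\,p_\mp\pm\kappa H_j\,U_\pm,\qquad \dot p_\pm=-H_z\,U_\mp\mp\kappa H_j\,p_\pm ,$$
where subscripts on $H$ denote partial derivatives. This is a linear system whose coefficients are bounded along the orbit. By Gronwall's inequality $U_\pm$ and $p_\pm$ stay bounded, and the orbit again extends. This proves the claim.

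At large $\rho$, condition (4.7) holds in all our examples. There $\Delta>0$, $K\ge0$ and $V\geq\rho^2$ with $V/\rho^2\to1$, and Eq. (4.6) shows that $d\rho/d\lambda$ is bounded. Only small $\rho$ remains to be checked.

## V. Static Black Holes

We now prove (A). The solution is
$$ds^2=\Omega^{-2}\Big[-f\,dt^2+\frac{dr^2}f+r^2d\Sigma_{D-2}^2\Big],\tag{5.1}$$
with $f$ given by Eq. (2.4) and $\Omega=u^k$ by Eq. (3.5). For $\ell^2\propto\alpha'$ we have $\Omega=1+O(\alpha'^8)$, so this reproduces Eq. (2.2).

Let $E=r\,d/dr$, $n=D-1$ and $\nu=(1+2\alpha\psi)^{-1}\in(0,1]$. Equation (2.4) gives
$$E\psi=-\tfrac n2(1+\nu)\psi,\qquad E\nu=\tfrac n2\nu(1-\nu^2).\tag{5.2}$$
We have $\frac n2(1+\nu)>2$, because $\nu=1$ when $D=4$ and $n\ge4$ otherwise. So $r^2\psi$ is strictly decreasing, and $r_+$ is the only zero of $f$ and is simple. In particular there is no inner horizon.

For metrics of the form (2.1), $T_2=\frac{D-3}{D-1}\mathcal W^2$, where
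$$\mathcal W=-\frac{f''}2+\frac{f'}r+\frac{1-f}{r^2}=\frac12(E^2+E)\psi .$$
Using Eq. (5.2),
$$\mathcal W=\frac n8(1+\nu)\big[n(1+\nu^2)-2\big]\psi\ \ge\ \frac{n(n-2)}8\,\psi .$$
Therefore
$$(1+\hat Q)^{1/8}\ge c\,(1+\ell^2\psi),\tag{5.3}$$
with $c$ depending only on $D$.

Next we bound the invariants of the seed. If the unit sphere is replaced by a space of constant curvature $\gamma$, every invariant is a polynomial in $\gamma$, $1/r$, $f$ and the derivatives of $f$. Multiplying $\gamma$ and $f$ by a constant divides the metric by that constant, after a rescaling of $t$. An invariant of weight $w$ is thus $r^{-w}$ times a homogeneous polynomial of degree $w/2$ in $\gamma,f,Ef,E^2f,\dots$.

By Eq. (5.2), $E^j\psi$ is $\psi$ times a polynomial in $\nu$, so $|E^jf|\le C(1+r^2\psi)$. Moreover $r^{-2}\le\psi$ for $r\le r_+$, and $r^{-2}\le r_+^{-2}$ otherwise. Hence
$$|\hat I|\le C\,(r^{-2}+\psi)^{w/2}\le C\,(r_+^{-2}+\psi)^{w/2}.\tag{5.4}$$
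Equations (5.3) and (5.4) give the criterion (4.1) for every $r_+>0$. For $r_+\ge\ell$ the constants are independent of $r_+$ and $\alpha$.

For completeness, Eq. (4.3) holds with $x=\rho=r$, $\Delta=r^2f$, $A=r^4p_t^2$ and $B=0$, and $K$ is conserved. For $r<r_+$, Eqs. (3.7) and (5.3) give
$$V\ge c\,\ell^2r^2\psi=c\,\ell^2(1+|f|).$$
Equation (4.6) then yields $\dot r^2\le Cr^2V^2$, which is (4.7). This proves (A).

It is instructive to see what replaces the singularity. In $D=4$, as $r\to0$, one has $\Omega^{-2}\simeq2\tau_0^2M/r^3$, where $\tau_0$ is a numerical multiple of $\ell$. In terms of the proper time $\tau\simeq-\tau_0\ln r$,
$$ds^2\simeq-d\tau^2+C_1e^{4\tau/\tau_0}dt^2+C_2e^{\tau/\tau_0}d\Sigma_2^2 .\tag{5.5}$$
The interior expands forever in all directions, at rates that do not depend on the mass.

The rescaling leaves the horizon at $r=r_+$. Since $\Omega-1=O(r^{-8(D-1)})$ at infinity, it does not change the mass. The surface gravity is conformally invariant [14], so the inverse temperature is also that of the seed:
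$$\beta_H=\frac{4\pi}{f'(r_+)}=\frac{4\pi r_+(r_+^2+2\alpha)}{(D-3)r_+^2+(D-5)\alpha}.\tag{5.6}$$

## VI. Rotating Black Holes

In this section the Gauss–Bonnet term is absent.

### A. Five dimensions

The Myers–Perry metric [15], with $x=r^2$, is
$$d\hat s^2=-dt^2+\frac{\rho^2dx^2}{4X}+\rho^2d\theta^2+(x+a^2)\sin^2\!\theta\,d\varphi_1^2+(x+b^2)\cos^2\!\theta\,d\varphi_2^2+\frac\mu{\rho^2}\big(dt+a\sin^2\!\theta\,d\varphi_1+b\cos^2\!\theta\,d\varphi_2\big)^2,\tag{6.1}$$
where
$$y=a^2\cos^2\theta+b^2\sin^2\theta,\qquad \rho^2=x+y,\qquad X=(x+a^2)(x+b^2)-\mu x .$$
For $ab\ne0$ and $\mu>(|a|+|b|)^2$, the polynomial $X$ has two simple positive roots. The metric continues to negative $x$, down to the singularity at $\rho=0$.

For $a^2\ne b^2$ and suitable Killing coordinates $\chi_i$, it has the orthonormal coframe [16]
$$e^0=\sqrt{\frac Xx}\,\frac{d\chi_0+y\,d\chi_1}\rho,\qquad e^1=\frac{\rho\,dx}{2\sqrt X},\qquad e^2=\frac{\rho\,dy}{2\sqrt Y},\qquad e^3=\sqrt{\frac Yy}\,\frac{d\chi_0-x\,d\chi_1}\rho,$$
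$$e^4=\sqrt{\frac{c_0}{xy}}\,\big(d\chi_0+(y-x)\,d\chi_1-xy\,d\chi_2\big).\tag{6.2}$$
Here
$$X=c_2x^2+(c_1-\mu)x+c_0,\qquad Y=-c_2y^2+c_1y-c_0,$$
with $(c_2,c_1,c_0)=(1,\,a^2+b^2,\,a^2b^2)$. The frame is complex for $x<0$, which does not affect the invariants. The estimates below extend to $a^2=b^2$ by continuity.

**Lower bound on $\hat Q$.** The curvature two-forms in this frame are given by Eqs. (2.21) and (3.12) of Ref. [17], with $x_1^2=-x$, $x_2^2=y$, $\lambda=0$ and potential $\mu/\rho^2$. They make $\hat{\mathsf W}$ block diagonal, with blocks of size at most two. With $\sigma=y-x$, its ten eigenvalues, in units of $\mu/\rho^6$, are
$$-2\sigma\pm\sqrt{\sigma^2-12xy}\ \ (\text{once each}),\qquad \sigma\pm2\sqrt{-xy}\ \ (\text{twice each}),\qquad \pm\rho^2\ \ (\text{twice each}).\tag{6.3}$$
In these units $\hat T_2=6(3\sigma^2-4xy)$. Where $\hat T_2$ vanishes, the eigenvalues are $\sigma$ times $-2\pm2\sqrt2\,i$, $1\pm\sqrt3\,i$ and $\pm2$. There
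$$\hat T_4=(-224-32+64)\,\sigma^4=-192\,\sigma^4 .$$
So $\hat T_2^4+\hat T_4^2$ is a form of degree eight in $(x,y)$ whose only real zero is the origin. Consequently
$$\hat Q\ge c\,(\ell^2N)^8,\qquad N\equiv\frac{\mu L}{\rho^6},\qquad L\equiv|x|+y,\tag{6.4}$$
with $c$ a pure number.

**Upper bound on the invariants.** Treat $c_2$ as a free parameter. We show first that an invariant of weight $w$ has the form
$$\hat I=\rho^{-3w}\,P(x,y,c_2,c_1,c_0,\mu),\tag{6.5}$$
with $P$ a polynomial.

In the metric defined by Eq. (6.2), the poles at $x=0$ and $y=0$ cancel, and the determinant is $-c_0\rho^4/16$. Thus $\hat I$ is a rational function whose denominator is a product of powers of $X$, $Y$, $c_0$ and $\rho^2$. The polynomials $X$ and $Y$ are irreducible. For an open set of parameters, their zeros are the horizons and the rotation axes, where the metric is regular. They therefore cancel from the denominator.

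To treat the other two factors, write $\hat I$ as a polynomial of weight $w$ in the structure functions of the frame (6.2) and their frame derivatives. The structure functions contain no negative power of $c_0$, so $c_0$ cancels as well. At a generic point of $\rho=0$ they are $O(\rho^{-3})$. The frame derivatives act as $2\sqrt X\rho^{-1}\partial_x$ and $2\sqrt Y\rho^{-1}\partial_y$, and each raises the order of a pole in $\rho$ by at most three. This proves Eq. (6.5).

Two scalings now constrain $P$. Each is accompanied by a rescaling of the $\chi_i$.

1. Multiplying $c_2,c_1,c_0,\mu$ by $\zeta$ takes $\hat g$ to $\hat g/\zeta$.
2. Multiplying $x,y,c_0$ by $\zeta$ and $c_2$ by $\zeta^{-1}$ takes $\hat g$ to $\zeta^2\hat g$.

In both cases $P\to\zeta^{w/2}P$. Each monomial of $P$ is therefore bounded by a product of $w/2$ factors taken from $c_2L^2$, $c_1L$, $\mu L$ and $c_0$.

Now set $c_2=1$. We have $c_1\le\mu$, and $c_0\le\mu\min(a^2,b^2)\le\mu L$. If $L\le2\mu$, then $L^2/\rho^6\le2N$. If $L>2\mu$, then $x>0$, since otherwise $L<2y\le2\mu$; in that case $L^2/\rho^6=1/L<1/\mu$. Altogether,
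$$|\hat I|\le C\,(N+\mu^{-1})^{w/2},\tag{6.6}$$
with $C$ independent of $\mu$, $a$ and $b$. Equations (6.4) and (6.6) give the criterion (4.1), uniformly for $\mu\ge\ell^2$.

**Completeness.** The inverse metric, given in Eq. (2.8) of Ref. [18], has the form (4.3). One has $\Delta=4X$ and $B=(a^2-b^2)\sin^2\!\theta\,p_t^2$, and $A$ is a cubic or lower polynomial in $x$ with
$$A(x_h)=4\mu^2x_h\Big(p_t-\frac{aJ_1}{x_h+a^2}-\frac{bJ_2}{x_h+b^2}\Big)^2 .$$
Near $\rho=0$ we have $x<0$, so $\Delta\ge4a^2b^2$. The constraint $H=0$ then gives
$$\Delta p_x^2+K\le C+\varepsilon V.\tag{6.7}$$
Both terms on the left are non-negative, and so $|d\rho^2/ds|\le C\sqrt{1+V}$.

Since $y\ge\min(a^2,b^2)>0$, Eqs. (3.7) and (6.4) give $V\ge c\rho^2N\ge c\rho^{-4}$. Hence
$$\Big|\frac{d\ln\rho}{d\lambda}\Big|\le\frac{C}{\rho^2\sqrt V}\le C ,$$
which proves (B).

### B. Four dimensions

The Maxwell action is Weyl invariant in $D=4$. Coupling it minimally to $g$ therefore makes the seed the Einstein–Maxwell theory.

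Take the Kerr–Newman solution with charge $q$, spin $a\ne0$ and $M^2>a^2+q^2$. It has the form (4.3) with $x=r$ and
$$y=a\cos\theta,\qquad \rho^2=r^2+y^2,\qquad \Delta=r^2-2Mr+a^2+q^2,$$
$$A=\big[(r^2+a^2)p_t+aJ\big]^2,\qquad B=2ap_tJ+a^2\sin^2\!\theta\,p_t^2 .$$
The eigenvalues of $\hat{\mathsf W}$ are $2\Psi,-\Psi,-\Psi$ and their complex conjugates, where
$$|\Psi|=\frac{|M(r+iy)-q^2|}{\rho^4}.$$
So $\hat T_2=12\,{\rm Re}\,\Psi^2$ and $\hat T_4=36\,{\rm Re}\,\Psi^4$. These vanish together only at $\Psi=0$, and hence $\hat Q\ge c\,(\ell^2|\Psi|)^8$.

Near the ring $\rho=0$, both $\Delta$ and $a^2-y^2$ are positive. We use Carter's coframe,
$$\frac{\sqrt\Delta}{\rho}(d\chi_0+y^2d\chi_1),\qquad \frac{\rho\,dr}{\sqrt\Delta},\qquad \frac{\rho\,dy}{\sqrt{a^2-y^2}},\qquad \frac{\sqrt{a^2-y^2}}{\rho}(d\chi_0-r^2d\chi_1).$$
Its structure functions are $O(\rho^{-2})$, and each frame derivative costs a further factor $\rho^{-2}$. Thus
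$$\hat I=O(\rho^{-2w}).\tag{6.8}$$
Away from the ring the invariants are bounded. Equation (6.7) holds near the ring as before, and gives $|\dot\rho|\le C\sqrt{1+V}$.

For $q\ne0$ we have $|\Psi|\ge c\rho^{-4}$ near the ring. Then Eq. (6.8) implies (4.1), although the constants now depend on the solution. Also $V\ge c\rho^{-2}$, so $|d\ln\rho/d\lambda|\le C/(\rho\sqrt V)\le C$. The solution is complete and all its invariants are bounded.

For $q=0$ we have only $|\Psi|=M\rho^{-3}$, and so $V\ge c\rho^{-1}$. On causal geodesics, where $\varepsilon\le0$, Eq. (6.7) gives $|\dot\rho|\le C$. Then $|d\ln\rho/d\lambda|\le C/(\rho V)\le C$, and the rescaled Kerr metric is causally complete. The estimates fail for spacelike geodesics and for the curvature at the ring.

The dilaton allows this last gap to be closed. Consider the string frame action
$$S_\phi=\frac1{16\pi}\int d^4x\sqrt{-g}\,e^{-2\phi}\Big[R+4(\nabla\phi)^2+4\nabla\phi\cdot\nabla h-2(\nabla h)^2\Big],\qquad h=e^{16\phi}Q[g],\tag{6.9}$$
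which is again polynomial in derivatives. Put $\hat g=e^{-2\phi}g$, so that $h=\hat Q$, and let $\hat\phi=\phi-\hat Q$. This map is local, with the local inverse $\phi=\hat\phi+\hat Q$, $g=e^{2\phi}\hat g$. It turns the Lagrangian into $\sqrt{-\hat g}\,[\hat R-2(\hat\nabla\hat\phi)^2]$.

Taking $\hat\phi=0$ and $\hat g$ the Kerr metric gives the exact solution
$$g=e^{2\hat Q}\,\hat g,\qquad \phi=\hat Q\ge c\rho^{-24}.\tag{6.10}$$
By Eqs. (4.2) and (6.8), an invariant of $g$ of weight $w>0$ is at most $e^{-w\hat Q}$ times a power of $1/\rho$ near the ring. It is therefore bounded, and tends to zero at the ring. Since $V=\rho^2e^{2\hat Q}\ge c\rho^{-2}$ there, all geodesics are complete. This finishes the proof of (C).

The exponential suppression of curvature envisaged in Ref. [1] is realized in this solution, but at infinite distance instead of at a center. The string coupling $e^\phi$ diverges there, and the corrections in Eq. (6.9) do not have the dilaton dependence of tree-level terms.

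## VII. Conclusion

We have shown that the black hole singularity can be removed, with the horizon unshifted and the first-order string metric intact, by finitely many polynomial curvature corrections. No infinite tower, non-polynomial term or non-local form factor is required. The result holds in four dimensions, the static solutions have no inner horizon, and the construction extends to rotation. In five dimensions the limiting curvature is independent of the mass and of both spins.

The scope of the result should be kept in mind.

- In vacuum our theory is the seed theory in other variables. This is why it has no extra modes, and it also means that the auxiliary metric $\hat g$ remains singular. The physical statement is that bodies which follow the geodesics of $g$ never meet a singularity. Such statements depend on the metric to which matter couples [19], and we have not analyzed the back reaction of non-conformal matter. The theories of Ref. [4] were not built in this way, and their curvature bound extends to arbitrarily small masses, which ours is not claimed to do.
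- The action matches the string metric at first order only, and results (A) and (B) do not include the dilaton. We do not claim that string theory selects it.
- The rotating solutions keep the causal structure of their seeds, including the Cauchy horizons and the closed timelike curves behind them.
- The flat space propagator is that of Einstein gravity. We make no claim about the conjectures of Ref. [1] on ultraviolet finiteness and the thermal spectrum.

As a final comment, for $\ell^2\propto\alpha'$ the actions $\hat S$ and $S$ agree through order $\alpha'^7$, and their vacuum solutions are in local one-to-one correspondence. The static black holes of the first are singular, and those of the second are complete. Whether a string black hole is singular therefore cannot be decided from the $\alpha'$ expansion of the vacuum action until the metric seen by probes has been specified.
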